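\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Single-fragment Codes with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{single-fragment coding}, a message written into a $d$-dimensional
array must be recovered from any one sub-box of at least $M$ cells, whose
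position is unknown and whose side lengths are chosen by an adversary. The
problem comes from the forensic tracing of 3D-printed objects. We show that,
in every fixed dimension and over every fixed finite field, the longest such
message has $M-(1+o(1))\log_q M$ symbols. To first order, serving all aspect
ratios at once therefore costs no more redundancy than serving one. Our codes
need no lower bound on the side lengths. They are generated in expected
polynomial time, and have deterministic polynomial-time encoders and decoders.
We extend the construction to substitution errors, and show that for arbitrary
convex fragments the optimal redundancy is $\Theta(M^{(d-1)/(d+1)})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A 3D printer can embed identifying data in the objects it produces, so that an
object can later be traced to its origin~\cite{Wan24}. Someone who wishes to
prevent this may break the object and hide most of the pieces. The embedded
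data should then be readable from whichever piece is found.

Coding for broken media has mostly been studied in one dimension. In the
torn-paper channel, probabilistic~\cite{ShoVah21} or
adversarial~\cite{BarMarYaaYeh23}, and in break-resilient
coding~\cite{WanSimRav26}, the decoder reassembles a string from all or most
of its unordered pieces. Liu and Raviv~\cite{LiuRav25} introduced
\emph{single-fragment forensic coding}, in which the codeword is an array and
the decoder receives only one piece. That piece contains an axis-parallel box
with at least $M$ cells and with all sides at least $h$. Using low-discrepancy
point sets, they constructed codes in two and three dimensions whose rate, the
message length divided by $M$, does not vanish. Sun, Zhang and
Ge~\cite{SunZhaGe26} approached the problem through multidimensional
cyclically permutable codes. Their results include such codes on $s\times s$
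arrays with redundancy $2\log_q s+o(1)$. When repeated periodically, these
arrays can be decoded from any $s\times s$ square, so a redundancy of about
$\log_q M$ suffices for this one shape.

The difficulty of the model is that the shape is not known in advance. A row,
a column and a square with $M$ cells each may have few cells in common, and
each must carry the whole message. To our knowledge, the optimal redundancy
under this requirement has not been determined, even without regard to
complexity. We prove that it is
\[
  \log_q M+O\Big(\frac{\log M}{\log\log M}\Big)
\]
in every fixed dimension, and that it is attained with polynomial-time
encoding and decoding. The construction works for $h=1$, and hence for every
$h$. It does not depend on the size of the array.

A decoder has two tasks: to find where the fragment came from, and to recover
the message from the cells it holds. We solve the first with a sparse set of
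pilot cells, of which every minimal fragment contains about $\log_q M$ per $M$
cells. For the second, a union bound over the positions of the fragment would
cost another $\log_q M$ symbols. We avoid this cost by letting a random linear
code fail at many positions. The vectors responsible for these failures split
into linearly independent groups of small rank, and a few linear checks remove
all of them.

Section~\ref{sec:def} defines the model and proves the lower bound on
redundancy. Section~\ref{sec:con} discusses two standard approaches and then
presents the construction. Section~\ref{sec:ext} treats substitution errors
and convex fragments. Section~\ref{sec:conc} lists the questions that remain.

\section{Definitions and Preliminaries}\label{sec:def}

Fix a prime power $q$ and a dimension $d\ge1$. Logarithms are to base $q$
unless stated otherwise. Asymptotic notation refers to $M\to\infty$, with
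constants that may depend on $q$ and $d$, and $M$ is always assumed to be
sufficiently large. We write $\lambda=\log M$.

Let $[n]=\{0,\ldots,n-1\}$. A \emph{shape} is a vector $a=(a_1,\ldots,a_d)$ of
positive integers, and its \emph{volume} is $a_1\cdots a_d$. We write
$[a]=[a_1]\times\cdots\times[a_d]$. A \emph{box} of shape $a$ is a set $u+[a]$
with $u\in\Z^d$. An \emph{array} is a function $x\colon[n]^d\to\F$.

Let $\cF$ be a family of subsets of $[n]^d$. The adversary selects $S\in\cF$,
and the decoder receives the restriction of $x$ to $S$, up to translation.
Thus the decoder knows the directions of the axes but not the position of $S$.
Two arrays $x,x'$ \emph{share a fragment} if there are $S\in\cF$ and
$v\in\Z^d$, with $S+v\in\cF$, such that $x(u)=x'(u+v)$ for all $u\in S$. A set
$\cC$ of arrays is an \emph{$\cF$-code} if no two distinct members share a
fragment.

When $\cF$ consists of all boxes in $[n]^d$ with at least $M$ cells, we call
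$\cC$ an \emph{$(n,M)$-box code}; here $n^d\ge M$. Its \emph{redundancy} is
\[
  \red(\cC)=M-\log|\cC|.
\]

A shape of volume at least $M$ is \emph{minimal} if decreasing any side by one
brings the volume below $M$. A box is minimal if its shape is. Every box with
at least $M$ cells contains a minimal box, so it suffices to decode from
minimal boxes. A minimal box has fewer than $2M$ cells, because shortening a
side of length at least two removes at most half of the cells.

The following bound holds even if only one shape has to be served.

\begin{lemma}\label{lem:lower}
Let $a$ be a shape of volume $V$, let $n\ge2\max_i a_i$, and let $\cF$ contain
all boxes of shape $a$ in $[n]^d$. Every $\cF$-code satisfies
\[
  |\cC|\le(4d)^d\,\frac{q^V}{V}+2^dVq^{V/4}.
\]
\end{lemma}
\begin{IEEEproof}
Let $Q=\prod_i[\lceil a_i/(4d)\rceil]$, so that $V/(4d)^d\le|Q|\le V$. For a
codeword $x$ and $u\in Q$, define the pattern $y_u\in\F^{[a]}$ by
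$y_u(w)=x(u+w)$. No pattern arises from two codewords. Hence at most $q^V/|Q|$
codewords have $|Q|$ distinct patterns.

Every other codeword has $y_u=y_{u+v}$ for some $v\ne0$ with
$|v_i|\le a_i/(4d)$. Then $y_u(w)=y_u(w+v)$ whenever $w,w+v\in[a]$. So $y_u$
is determined by $v$ and by its values at the cells $w$ with $w+v\notin[a]$.
There are at most $V\sum_i|v_i|/a_i\le V/4$ such cells and at most $2^dV$
choices of $v$. The pattern $y_u$ identifies the codeword, which gives the
second term.
\end{IEEEproof}

\begin{corollary}\label{cor:lower}
If $n\ge2M$, every $(n,M)$-box code has $\red(\cC)\ge\log M-O(1)$.
\end{corollary}
\begin{IEEEproof}
Apply Lemma~\ref{lem:lower} to any shape of volume $M$, such as
$(M,1,\ldots,1)$.
\end{IEEEproof}

\section{Constructions of Single-fragment Codes}\label{sec:con}

Our aim in this section is to meet the bound of Corollary~\ref{cor:lower}.

\subsection{Related works: periodic and random constructions}

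For a single shape $a$ of volume $M$, one may take one pattern on $[a]$ from
each class under cyclic shifts and repeat it periodically. This is the
principle behind the use of cyclically permutable codes~\cite{SunZhaGe26}.
Every box of shape $a$ displays a cyclic shift of the pattern, and there are
at least $q^M/M$ classes. A box of another shape, however, may see only a
small part of the period. For example, a row of an array with an $s\times s$
period carries at most $s$ symbols, however long the row is.

Random coding with expurgation serves any family of fragments. We record the
standard bound, which is also needed in Section~\ref{sec:convex}.

\begin{lemma}\label{lem:random}
For every nonempty family $\cF$ of $M$-subsets of $[n]^d$ there is an
$\cF$-code of size at least $K=\lfloor q^M/(2n^d|\cF|)\rfloor$.
\end{lemma}
\begin{IEEEproof}
Assume $K\ge1$ and draw $2K$ independent uniform arrays. Two of them share a
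fragment with probability at most $n^d|\cF|q^{-M}\le1/(2K)$. The expected
number of such pairs is less than $K$. Fix an outcome with at most $K$ such
pairs and delete one array from each.
\end{IEEEproof}

This argument pays for the position of the fragment in both arrays. Its
redundancy grows with $n$, and it gives no efficient encoder or decoder.

\subsection{Pilot-based construction}

We shall fold a word $c$ of length $N=M\lambda^{O(1)}$ into the array by a
linear address map. The map is found by the usual averaging argument for good
lattice points~\cite[Ch.~5]{Nie92}.

Let $H=2\cdot3^dM(1+\ln2M)^{d-1}$, and fix a prime $N$ with $2H\le N\le4H$.
In particular $N\ge12M$. For $g\in\Z_N^d$, define $\pi\colon\Z^d\to\Z_N$ by
$\pi(u)=\sum_ig_iu_i$.

\begin{lemma}\label{lem:address}
For at least half of the vectors $g$, the map $\pi$ is injective on every
minimal box. Moreover, there are at most $N$ minimal shapes.
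\end{lemma}
\begin{IEEEproof}
At most $2M(1+\ln2M)^{d-1}$ vectors of positive integers have product at most
$2M$. This proves the second claim. It also shows that at most $H$ vectors
$v\in\Z^d$ satisfy $\prod_i\max(1,|v_i|)\le2M$, and these include all
differences of two cells of a minimal box. Each such $v\ne0$ is nonzero modulo
$N$, so $\pi(v)=0$ with probability $1/N$ for uniform $g$. The union bound
gives the first claim.
\end{IEEEproof}

Fix such a $g$. The image of a box $B=u+[a]$ is $\pi(u)+\pi([a])$. We call
$\pi(u)$ the \emph{offset} of $B$.

\begin{example}
To illustrate the folding with small numbers, take $d=2$ and $M=4$. The
minimal shapes are $(4,1)$, $(2,2)$ and $(1,4)$. The map
$\pi(u)=u_1+2u_2\bmod5$ is injective on all three. It folds a word $c$ into
\[
\begin{matrix}
c_0&c_1&c_2&c_3&c_4\\
c_2&c_3&c_4&c_0&c_1\\
c_4&c_0&c_1&c_2&c_3\\
c_1&c_2&c_3&c_4&c_0
\end{matrix}
\]
and every minimal box displays four distinct coordinates of $c$.
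\end{example}

The minimal boxes have at least $N$ different images. These can be
approximated by far fewer sets.

\begin{lemma}\label{lem:bracket}
One can construct, in time polynomial in $M$, a family $\cG$ of
$\lambda^{O(1)}$ subsets of $\Z_N$, each of size at most $3M$, with the
following property. For every minimal box $B$ there are $G_B^-,G_B^+\in\cG$
such that
\[
  G_B^-\subseteq\pi(B)\subseteq G_B^+,\qquad
  |G_B^+\setminus G_B^-|=O(M/\lambda).
\]
\end{lemma}
\begin{IEEEproof}
Let $B=u+[a]$ be minimal. Let $b_i$ be the largest power of two not exceeding
$\max(1,a_i/\lambda)$. Then $b_i\le a_i$, $b_i-1\le a_i/\lambda$ and
$b_i>a_i/(2\lambda)$. Only $O(\lambda^d)$ vectors $b$ occur.

For each $b$, greedily choose a maximal set $T_b\subseteq\Z_N$ such that the
sets $z+\pi([b])$, $z\in T_b$, are disjoint. Since $\pi$ is injective on
$[b]$,
\[
  |T_b|\le N/(b_1\cdots b_d)\le(2\lambda)^dN/M=\lambda^{O(1)}.
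\]
By maximality, $\pi(u)+\pi([b])$ meets $z+\pi([b])$ for some $z\in T_b$. Hence
$\pi(u)=z+\pi(w)$ for some $w$ with $|w_i|<b_i$, and $\pi(B)=z+\pi(w+[a])$.

Tile $\Z^d$ by the translates of $[b]$ along $b_1\Z\times\cdots\times b_d\Z$.
Let $B^-$ be the union of the tiles contained in $w+[a]$, and $B^+$ the union
of the tiles meeting it. These are boxes whose $i$th sides differ from $a_i$
by at most $2(b_i-1)\le2a_i/\lambda$. Therefore
$|B^+\setminus B^-|=O(M/\lambda)$. Put $G_B^\pm=z+\pi(B^\pm)$, and let $\cG$
consist of the sets so obtained.

Given $b$, each endpoint of $B^\pm$ in each direction has $O(\lambda)$
possible values. Thus $|\cG|=\lambda^{O(1)}$. The choices can be made to
depend only on the shape and offset of $B$, so there are at most $N^2$ cases
to process.
\end{IEEEproof}

We next reserve some coordinates of $c$ for a fixed pattern, and forbid the
data from imitating it. This method of synchronization goes back to
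Gilbert~\cite{Gil60}, and is used for torn strings
in~\cite{ShoVah21,BarMarYaaYeh23}. Here the pattern must be spread evenly over
boxes of all shapes. Set
\[
  \beta=\lambda^{2/3},\qquad m=\lfloor M-\lambda-4\beta\rfloor.
\]

\begin{lemma}\label{lem:pilot}
Let $P$ contain each element of $\Z_N$ independently with probability
$p=(\lambda+3\beta)/M$. With probability $1-o(1)$, the following hold for all
$\delta\in\Z_N\setminus\{0\}$ and all minimal boxes $B$:
\begin{align}
  |P\cap(P+\delta)|&\le1,\label{eq:sidon}\\
  |G_B^-\cap P|&\ge\lambda+2\beta+1,\label{eq:many}\\
  |\pi(B)\setminus P|&\ge m+(|B|-M)/2.\label{eq:data}
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $N$ is odd, a violation of \eqref{eq:sidon} requires three distinct
elements of $P$ in arithmetic progression, or four distinct elements with
$z_1-z_2=z_3-z_4$. The expected number of these is
$O(N^2p^3+N^3p^4)=\lambda^{O(1)}/N=o(1)$.

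For $G\in\cG$, the variable $|G\cap P|$ is binomial with mean
$p|G|=O(\lambda)$. By the Chernoff bound, it differs from its mean by more
than $\beta/2$ with probability at most $2\exp(-\Omega(\lambda^{1/3}))$. As
$|\cG|=\lambda^{O(1)}$, with probability $1-o(1)$ this happens for no $G$.

In that case, use $p|G_B^\pm|=p|B|+O(1)$. The inner set gives
$|G_B^-\cap P|\ge\lambda+5\beta/2-O(1)$, which implies \eqref{eq:many}. The
outer set gives $|\pi(B)\cap P|\le p|B|+\beta$. Hence
\[
  |\pi(B)\setminus P|\ge(1-p)M-\beta+(1-p)(|B|-M),
\]
which implies \eqref{eq:data}.
\end{IEEEproof}

Fix such a set $P$, whose elements we call \emph{pilots}.

\begin{definition}\label{def:aligned}
Let $\cZ$ be the family of all sets
$\big((G_B^-\cap P)+\delta\big)\setminus P$, where $B$ is minimal and
$\delta\ne0$. A word $c\in\F^{\Z_N}$ is \emph{aligned} if it vanishes on $P$
and does not vanish identically on any $Z\in\cZ$.
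\end{definition}

By Lemma~\ref{lem:bracket}, \eqref{eq:sidon} and \eqref{eq:many},
\begin{equation}\label{eq:Z}
  |\cZ|\le N|\cG|=M\lambda^{O(1)},\qquad
  |Z|\ge\lambda+2\beta\quad\text{for all }Z\in\cZ.
\end{equation}
The point of Lemma~\ref{lem:bracket} is that the first bound contains one
factor of $N$, rather than one for the true offset and another for a false
one.

\begin{lemma}\label{lem:offset}
Let $c$ be aligned, let $a$ be minimal, and let $y(w)=c_{z_0+\pi(w)}$ for
$w\in[a]$. Then $z_0$ is the only $z\in\Z_N$ such that $y(w)=0$ for all
$w\in[a]$ with $z+\pi(w)\in P$.
\end{lemma}
\begin{IEEEproof}
The value $z_0$ passes this test because $c$ vanishes on $P$. Suppose that
$z\ne z_0$ passes. The map $\pi$ is nonzero, hence onto, so there is a box $B$
of shape $a$ and offset $z$. Then $c$ vanishes on $(\pi(B)\cap P)+(z_0-z)$.
This set contains a member of $\cZ$, a contradiction.
\end{IEEEproof}

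Once the offset is known, the decoder holds the coordinates of $c$ in a known
set of at least $m$ non-pilot positions. We need a linear code of dimension
$m-o(\lambda)$ in which every such set determines the codeword. The next lemma
provides one when the sets are well spread. It saves a factor of about $m$
over the union bound. Savings of this size also occur in Varshamov's
bound~\cite{Var57} and, for deletion codes, in~\cite{EnG26}.

\begin{lemma}\label{lem:info}
Let $\cW$ be a nonempty family of $m$-subsets of $\Z_N$, with repetitions
allowed. Suppose that for every $W\in\cW$ and every integer $\Delta\ge0$,
\begin{equation}\label{eq:growth}
  \big|\{W'\in\cW:|W\setminus W'|\le\Delta\}\big|\le A(\Delta+1).
\end{equation}
Set
\[
  \Delta_0=\lceil2\log_2(24|\cW|)\rceil,\qquad
  J=\big\lceil\sqrt{\log(8|\cW|)}\big\rceil,\qquad
  k=m-\lceil\log(4A(\Delta_0+1))\rceil-J,
\]
and assume $k\ge1$. Let $\Gamma\colon\F^k\to\F^{\Z_N}$ be a uniformly random
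linear map. With probability at least $3/4$, there is a subspace
$U\subseteq\F^k$ of codimension at most $J$ such that, for every nonzero
$v\in U$, the word $\Gamma v$ vanishes on no member of $\cW$. With that
probability, such a $U$ is also found in time polynomial in $N$ and $|\cW|$.
\end{lemma}
\begin{IEEEproof}
Call a pair $(v,W)$ \emph{bad} if $v\ne0$, $W\in\cW$, and $\Gamma v$ vanishes
on $W$. Consider the matroid on the bad pairs in which $(v,W)$ is represented
by the vector $v$. Its circuits are the minimal linearly dependent sets of bad
pairs. Write $\theta=q^{k-m}$, so that
\begin{equation}\label{eq:theta}
  A(\Delta_0+1)\theta\le q^{-J}/4.
\end{equation}

\emph{The sets in a circuit nearly coincide.} Let
$(v_0,W_0),\ldots,(v_s,W_s)$ be a circuit, where $s\ge1$. Rescaling a vector
keeps its pair bad, so we may assume $v_0+\cdots+v_s=0$. Any $s$ of these
vectors are independent. Define the \emph{spread} of the circuit to be
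$\Delta=m-|W_0\cap\cdots\cap W_s|$.

Fix any tuple of vectors and sets of this form. If $z\in\Z_N$ lies in $n_z$ of
the sets $W_i$, then the $z$th row of $\Gamma$ must annihilate a space of
dimension $\min(n_z,s)$. Now
\[
  \sum_z\min(n_z,s)=(s+1)m-|W_0\cap\cdots\cap W_s|=sm+\Delta.
\]
So all the pairs in the tuple are bad with probability $q^{-sm-\Delta}$.

Each $W_i$ satisfies $|W_0\setminus W_i|\le\Delta$. By \eqref{eq:growth}, at
most $|\cW|(A(\Delta+1))^sq^{ks}$ tuples have given $s$ and $\Delta$. A
circuit gives at least $s!$ tuples, by permuting the indices $1,\ldots,s$.
The probability that some circuit has spread greater than $\Delta_0$ is
therefore at most
\[
  |\cW|\sum_{\Delta>\Delta_0}q^{-\Delta}
     \sum_{s\ge1}\frac{(A(\Delta+1)\theta)^s}{s!}
  \le|\cW|\sum_{\Delta>\Delta_0}2^{-\Delta}e^{(\Delta+1)/4}
  \le3|\cW|\,2^{-\Delta_0/2}\le\frac18 .
\]
Here we used $A\theta\le1/4$, and $e^{(\Delta+1)/4}\le2^{\Delta/2}$ for
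$\Delta\ge3$.

\emph{Nearby sets contribute little rank.} Consider the event that, for some
$W_0\in\cW$, there are $J$ bad pairs $(v_i,W_i)$ with independent vectors and
with $|W_0\setminus W_i|\le\Delta_0$. By \eqref{eq:growth} and
\eqref{eq:theta}, its probability is at most
\[
  |\cW|\big(A(\Delta_0+1)\theta\big)^J\le|\cW|q^{-J^2}\le1/8.
\]

\emph{Removing the bad vectors.} Suppose that neither event occurs. A matroid
is the direct sum of its connected components, and any two elements of one
component lie in a common circuit~\cite[Ch.~4]{Oxl11}. By the first step, any
two sets $W,W'$ appearing in one component satisfy
$|W\setminus W'|\le\Delta_0$. By the second, the vectors of each component
span a space of dimension less than $J$.

These spaces form a direct sum inside $\F^k$. We can therefore choose an
injective linear map from each of them into $\F^J$ and extend all these maps
to one linear map $\varphi\colon\F^k\to\F^J$. The subspace $U=\ker\varphi$
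contains the vector of no bad pair, as required.

For the running time, the second step also shows that each space
$\{v:(\Gamma v)|_W=0\}$ has dimension less than $J$. The algorithm aborts if
one does not. Otherwise it lists the bad pairs, of which there are at most
$|\cW|q^J$. It obtains the components by merging the fundamental circuits of a
basis, and then $\varphi$ by Gaussian elimination.
\end{IEEEproof}

Call a minimal shape, or a box of that shape, \emph{tight} if its volume is at
most $M+8\lambda$. Let $D$ be the number of tight shapes. An integer $V$ has
$\exp(O(\ln V/\ln\ln V))$ divisors~\cite[Thm.~317]{HarWri79}, and every side
of a shape divides its volume. Hence
\begin{equation}\label{eq:D}
  \log D=O(\lambda/\log\lambda).
\end{equation}
For each tight shape $a$ and each $z\in\Z_N$, use \eqref{eq:data} to choose an
$m$-subset of $(z+\pi([a]))\setminus P$. From now on, $\cW$ denotes this
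family of $DN$ sets.

\begin{lemma}\label{lem:growth}
The family $\cW$ satisfies \eqref{eq:growth} with $A=40\lambda DN/M$.
\end{lemma}
\begin{IEEEproof}
We first prove a standard bound on almost-periods. Let $S\subseteq\Z_N$ with
$M\le|S|<2M$, let $\ell\ge1$, and put
$Y=\{\delta:|S\setminus(S+\delta)|\le\ell\}$. We claim that
\begin{equation}\label{eq:period}
  |Y|\le2N\ell/M.
\end{equation}
If $\ell>|S|/2$, this follows from $|Y|\le N$. Otherwise let
$j=\lfloor|S|/(2\ell)\rfloor\ge|S|/(4\ell)$. Every sum $\delta$ of $j$
elements of $Y$ satisfies $|S\cap(S+\delta)|\ge|S|/2$. Since
$\sum_\delta|S\cap(S+\delta)|=|S|^2$, there are at most $2|S|<N$ such sums. By
the Cauchy--Davenport theorem there are at least $\min(N,j(|Y|-1)+1)$. Thus
$|Y|\le8\ell+1$, and \eqref{eq:period} follows from $N\ge12M$.

Now fix $W\in\cW$, chosen inside $\pi(B)$. Each member of $\cW$ omits at most
$M+8\lambda-m\le10\lambda$ elements of the image from which it was chosen.
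Fix a tight shape $a$ and let $S=\pi([a])$. If the member $W'$ chosen inside
$z+S$ has $|W\setminus W'|\le\Delta$, then
\[
  |\pi(B)\mathbin{\triangle}(z+S)|\le\ell,\qquad\text{where }
  \ell=2\Delta+20\lambda\le20\lambda(\Delta+1).
\]
For two such offsets $z,z'$, the sets $z+S$ and $z'+S$ have symmetric
difference at most $2\ell$, so $z-z'\in Y$. By \eqref{eq:period} there are at
most $40\lambda(\Delta+1)N/M$ such offsets. Summing over the $D$ shapes proves
the lemma.
\end{IEEEproof}

For $c\in\F^{\Z_N}$, let $\omega(c)$ be the number of sets $Z\in\cZ$ on which
$c$ vanishes.

\begin{lemma}\label{lem:linear}
There is a linear code $\cL\subseteq\F^{\Z_N}$ of dimension
$\kappa\ge M-\lambda-O(\lambda/\log\lambda)$ such that:
\begin{enumerate}
\item every word of $\cL$ vanishes on $P$;
\item no nonzero word of $\cL$ vanishes on $\pi(B)$ for a minimal box $B$;
\item $\sum_{c\in\cL}\omega(c)\le q^{\kappa-1}$.
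\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:info} to $\cW$. By Lemma~\ref{lem:growth} and
\eqref{eq:D}, we have $J=O(\sqrt\lambda)$ and $k=m-O(\lambda/\log\lambda)$.
The random map $\Gamma$ has two further properties with probability $1-o(1)$.

First, a minimal box that is not tight has $|\pi(B)\setminus P|\ge m+4\lambda$
by \eqref{eq:data}. There are at most $N^2$ such sets. So the probability that
some $\Gamma v$ with $v\ne0$ vanishes on one of them is at most
$N^2q^{k-m-4\lambda}\le N^2/M^4=o(1)$.

Second, \eqref{eq:Z} gives
\[
  \mathbb{E}\sum_{v\in\F^k}\omega(\Gamma v)
  \le|\cZ|\big(1+q^{k-\lambda-2\beta}\big)\le\lambda^{O(1)}q^{k-2\beta}.
\]
By Markov's inequality, the sum is at most $q^{k-\beta}$ with probability
$1-o(1)$.

Fix $\Gamma$ with these two properties for which Lemma~\ref{lem:info} yields a
subspace $U$. Let $\cL$ consist of the words $\Gamma v$, $v\in U$, with their
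pilot coordinates replaced by zero. For nonzero $v\in U$, the word $\Gamma v$
is nonzero on $\pi(B)\setminus P$ for every minimal $B$, tight or not. Hence
$\kappa=\dim U\ge k-J$, and properties 1) and 2) hold. The sets in $\cZ$ avoid
$P$, so the replacement does not change $\omega$. Property 3) now follows from
$\beta\ge J+1$.
\end{IEEEproof}

It remains to encode into the aligned words of $\cL$, although we cannot count
them exactly. We use the signed counts of Gabrys, Singhvi and
Yaakobi~\cite{GabSinYaa26}. Order $\F$, and identify $\cL$ with $\F^\kappa$
through a basis. For a string $\sigma$ over $\F$ of length at most $\kappa$,
let
\[
  L(\sigma)=\sum_c\big(1-\omega(c)\big),\qquad
  L^+(\sigma)=\max(L(\sigma),0),
\]
where the sum is over the words of $\cL$ whose coordinate vector begins with
$\sigma$. Thus $L(\sigma)$ equals $q^{\kappa-|\sigma|}$ minus the numbers of
solutions of $|\cZ|$ affine systems, and it can be computed in polynomial
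time.

\begin{construction}\label{con:main}
A message is an integer $i$ with $0\le i<q^{\kappa-1}$. Start with the empty
string $\sigma$, and repeat the following steps $\kappa$ times.
\begin{enumerate}
\item Find the symbol $e\in\F$ for which
$\sum_{f<e}L^+(\sigma f)\le i<\sum_{f\le e}L^+(\sigma f)$.
\item Subtract $\sum_{f<e}L^+(\sigma f)$ from $i$, and append $e$ to $\sigma$.
\end{enumerate}
Let $c\in\cL$ be the word with coordinate vector $\sigma$. The codeword is the
array $x(u)=c_{\pi(u)}$, $u\in[n]^d$.
\end{construction}

\begin{theorem}\label{thm:main}
For every $n$ with $n^d\ge M$, Construction~\ref{con:main} yields an
$(n,M)$-box code $\cC$ with
\[
  \red(\cC)\le\log M+O\Big(\frac{\log M}{\log\log M}\Big).
\]
The data $(g,P,\cZ,\cL)$ do not depend on $n$, and a randomized algorithm that
never errs finds them in expected time polynomial in $M$. Given these data,
computing $c$ from the message and decoding the message from any minimal box
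take deterministic time polynomial in $M$.
\end{theorem}
\begin{IEEEproof}
The encoder maintains the inequality $0\le i<L(\sigma)$. It holds initially,
because property 3) of Lemma~\ref{lem:linear} gives
$L(\sigma)\ge q^\kappa-q^{\kappa-1}\ge q^{\kappa-1}$ for the empty string.
Since $\sum_fL^+(\sigma f)\ge\sum_fL(\sigma f)=L(\sigma)$, the symbol $e$
exists in each round, and the update preserves the inequality. At the end we
have $0\le i<1-\omega(c)$. So $\omega(c)=0$, which means that $c$ is aligned,
and $i=0$. The message is therefore the sum of the amounts subtracted, and
these can be computed from $c$.

Given a fragment, the decoder keeps a minimal box inside it. It finds the
offset of that box by trying all $N$ values in the test of
Lemma~\ref{lem:offset}. It then recovers $c$ by solving a linear system, whose
solution is unique by property 2). Finally it computes the message from $c$.
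Thus $\cC$ is a box code of size $q^{\kappa-1}$, and the redundancy bound
follows from Lemma~\ref{lem:linear}.

Each of the successive random choices of $g$, $P$ and $\Gamma$ succeeds with
probability at least $1/2$. The conclusions of Lemmas~\ref{lem:address},
\ref{lem:pilot} and~\ref{lem:linear} can be checked in polynomial time, by
enumerating the shapes, the offsets and the sets in $\cZ$, and computing
ranks. Repeating each choice until it passes gives the stated algorithm.
\end{IEEEproof}

Together, Corollary~\ref{cor:lower} and Theorem~\ref{thm:main} show that the
optimal redundancy of $(n,M)$-box codes is $(1+o(1))\log M$, uniformly over
$n\ge2M$. By Lemma~\ref{lem:lower}, the same value is optimal when the
adversary is restricted to any collection of shapes of volume at least $M$
that includes one of volume $M$.

\section{Noisy and Convex Fragments}\label{sec:ext}

We now strengthen the adversary in two ways. The first allows it to alter a
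few symbols of the fragment. The second allows it to cut along surfaces that
are not parallel to the axes.

\subsection{Substitution-Correcting Box Codes}

A box code \emph{corrects $t$ errors} if the codeword is determined by any box
of at least $M$ cells in which at most $t$ symbols have been changed. In this
subsection $t$ is fixed, and constants may depend on it.

\begin{theorem}\label{thm:errors}
For $n^d\ge M$, there are $(n,M)$-box codes correcting $t$ errors with
redundancy at most $(2t+1+o(1))\log M$ and with the algorithmic guarantees of
Theorem~\ref{thm:main}. For $n\ge2M$, every such code has redundancy at least
$(t+1)\log M-O(1)$.
\end{theorem}
\begin{IEEEproof}
Replace each $Z\in\cZ$ by all the sets obtained from it by deleting $2t$
elements. Since $|Z|=O(\lambda)$, the new family still has size
$M\lambda^{O(1)}$, and its members have size at least $\lambda+2\beta-2t$. The
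expectation bound in Lemma~\ref{lem:linear} is unaffected. The decoder now
accepts an offset if at most $t$ of the tested cells are nonzero. The true
offset is accepted. If a false one were accepted, $c$ would have at most $2t$
nonzero entries on an original set $Z$, and would vanish on one of the new
sets.

Likewise, replace each $W\in\cW$ by all its subsets of size $m-2t$. If subsets
of $W$ and $W'$ have set difference of size at most $\Delta$, then
$|W\setminus W'|\le\Delta+2t$. So the new family satisfies \eqref{eq:growth}
with $(2t+1)M^{2t}A$ in place of $A$. Lemma~\ref{lem:info}, applied with
$m-2t$ in place of $m$, gives $J=O(\sqrt\lambda)$ and
\[
  m-2t\lambda-O(\lambda/\log\lambda)\le k\le m-2t-2t\lambda.
\]
For boxes that are not tight, we also delete $2t$ non-pilot coordinates in
every possible way. The union bound becomes
$N^2(2M)^{2t}q^{k-m-4\lambda+2t}=o(1)$.

It follows that every nonzero word of $\cL$ has more than $2t$ nonzero entries
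on the image of each minimal box. After finding the offset, the decoder tries
the $M^{O(t)}$ error patterns, and exactly one word of $\cL$ is consistent.
The encoder is unchanged.

For the lower bound, use the notation of Lemma~\ref{lem:lower} with $V=M$.
Suppose two patterns $y_u,y_{u+v}$ of a codeword are within Hamming distance
$2t$. Then the relation $y_u(w)=y_u(w+v)$ has at most $2t$ exceptions. Hence at
most $2^dM(qM)^{2t}q^{M/4}$ codewords have such a pair. Each remaining
codeword gives $|Q|$ disjoint Hamming balls of radius $t$, and the balls of
different codewords are disjoint. So at most
$q^M/\big(|Q|\binom Mt\big)$ codewords remain.
\end{IEEEproof}

\subsection{Codes for Convex Fragments}\label{sec:convex}

Call $S\subseteq\Z^d$ \emph{convex} if it is the intersection of $\Z^d$ with a
convex subset of $\R^d$. An \emph{$(n,M)$-convex code} is an $\cF$-code for
the family of all convex subsets of $[n]^d$ with at least $M$ cells. Its
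redundancy is defined as before. Assume $d\ge2$, and put
$\alpha=(d-1)/(d+1)$.

We use two published results. First, for each $e\ge2$, the number of
$e$-dimensional lattice polytopes in $\R^e$ of volume at most $V$, up to
affine automorphisms of $\Z^e$, is
$\exp(O(V^{(e-1)/(e+1)}))$~\cite{BarPac92,BarVer92}. Second, by the flatness
theorem~\cite{KanLov88}, if a convex body in $\R^e$ contains no point of
$\Z^e$, then some nonzero integer linear form varies over it by at most a
constant depending only on $e$.

\begin{lemma}\label{lem:count}
The number of convex subsets of $[n]^d$ with at most $M$ cells is at most
$n^{O(1)}\exp(O(M^\alpha))$.
\end{lemma}
\begin{IEEEproof}
We use induction on the affine dimension $e$ of the set $S$. For $e\le1$, the
set is determined by its endpoints. For $e\ge2$, identify the integer points
of the affine hull of $S$ with $\Z^e$, and let $K\subseteq\R^e$ be the convex
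hull of $S$.

Suppose that some translate of $K/2$ contains no lattice point. By the
flatness theorem, $S$ is a union of $O(1)$ convex sets of smaller dimension.
These are counted by the induction hypothesis.

Otherwise $K/2$ contains a measurable fundamental domain $E$ of $\R^e/\Z^e$.
For each $y\in K/2$ there is $y'\in E$ with $y+y'\in K\cap\Z^e=S$. Thus
$K/2\subseteq S-E$, and $\vol(K)\le2^eM$. So $K$ lies in one of
$\exp(O(M^\alpha))$ equivalence classes. Given a representative of the class,
$S$ is determined by the images in $[n]^d$ of $e+1$ affinely independent
vertices. There are $n^{O(1)}$ choices for these.
\end{IEEEproof}

\begin{theorem}\label{thm:convex}
If $n\ge M$ and $\log n=O(M^\alpha)$, the optimal redundancy of
$(n,M)$-convex codes is $\Theta(M^\alpha)$.
\end{theorem}
\begin{IEEEproof}
An initial segment of a convex set in lexicographic order is convex. So it
suffices to decode from convex sets of exactly $M$ cells, and the upper bound
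follows from Lemmas~\ref{lem:random} and~\ref{lem:count}.

For the lower bound, set
\[
  R=\lfloor(M/d)^{1/(d+1)}\rfloor,\qquad r=R^{d-1},\qquad
  j=\lfloor r/(2q)\rfloor.
\]
Order the convex set $\{(y,u)\in\Z\times[R]^{d-1}:y\ge\|u\|_2^2\}$
lexicographically, and let $S$ consist of its first $M+r-j$ points. All
coordinates in $S$ are $O(M^{2/(d+1)})$, so $S\subseteq[n]^d$. At most
$dR^{d+1}\le M$ points have $y\le(d-1)R^2$. Hence $S$ contains the set $X$ of
the $r$ points with $y=\|u\|_2^2$. These are extreme points of the solid
paraboloid, so deleting any of them from $S$ leaves a convex set.

It follows that $S\setminus X$, together with any $j$ points of $X$, is a
convex set of exactly $M$ cells. Consider $K$ codewords that agree on
$S\setminus X$. Any two of them agree on fewer than $j\le r/(2q)$ cells of
$X$. On the other hand, at each cell of $X$ at least $K^2/q-K$ ordered pairs
of distinct codewords agree. As in the Plotkin bound, this gives
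\[
  r(K^2/q-K)\le K(K-1)\,r/(2q),
\]
so $K<2q$. Since $|S\setminus X|=M-j$, we obtain $|\cC|\le2q\cdot q^{M-j}$.
Therefore $\red(\cC)\ge j-2=\Omega(M^\alpha)$.
\end{IEEEproof}

The lower bound uses fragments at one fixed position. It therefore holds even
if the decoder is told where the fragment came from.

\section{Conclusion}\label{sec:conc}

The optimal redundancy for decoding an array from one box of $M$ cells, of
unknown position and arbitrary proportions, is $(1+o(1))\log_qM$ in every
fixed dimension. It is attained with polynomial-time encoding and decoding.
Convex fragments are more expensive: their optimal redundancy has order
$M^{1/3}$ in the plane and $M^{1/2}$ in space.

Several questions remain. The search for the code in Theorem~\ref{thm:main} is
randomized, although its output is verified, and we do not know a
deterministic polynomial-time substitute for Lemma~\ref{lem:info}. The error
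term of that theorem comes from the number of shapes of volume close to $M$.
We do not know whether this dependence is necessary, or whether redundancy
$\log_qM+O(1)$ is possible. For $t\ge1$ errors, Theorem~\ref{thm:errors}
leaves the leading coefficient between $t+1$ and $2t+1$, and its decoder is
efficient only for fixed $t$. Finally, the codes of Theorem~\ref{thm:convex}
are only shown to exist.

\begin{thebibliography}{99}

\bibitem{BarPac92}
I.~B\'ar\'any and J.~Pach, ``On the number of convex lattice polygons,''
\emph{Combin. Probab. Comput.}, vol.~1, pp.~295--302, 1992.

\bibitem{BarVer92}
I.~B\'ar\'any and A.~M. Vershik, ``On the number of convex lattice
polytopes,'' \emph{Geom. Funct. Anal.}, vol.~2, no.~4, pp.~381--393, 1992.

\bibitem{BarMarYaaYeh23}
D.~Bar-Lev, S.~Marcovich, E.~Yaakobi, and Y.~Yehezkeally, ``Adversarial
torn-paper codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.

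\bibitem{EnG26}
E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring
counts,'' arXiv:2609.19493, 2026.

\bibitem{GabSinYaa26}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient
binary edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023,
2026.

\bibitem{Gil60}
E.~N. Gilbert, ``Synchronization of binary messages,'' \emph{IRE Trans. Inf.
Theory}, vol.~6, no.~4, pp.~470--477, 1960.

\bibitem{HarWri79}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
5th~ed. Oxford University Press, 1979.

\bibitem{KanLov88}
R.~Kannan and L.~Lov\'asz, ``Covering minima and lattice-point-free convex
bodies,'' \emph{Ann. of Math.}, vol.~128, no.~3, pp.~577--602, 1988.

\bibitem{LiuRav25}
J.~Liu and N.~Raviv, ``Single fragment forensic coding from discrepancy
theory,'' arXiv:2508.03938, 2025.

\bibitem{Nie92}
H.~Niederreiter, \emph{Random Number Generation and Quasi-Monte Carlo
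Methods}. SIAM, 1992.

\bibitem{Oxl11}
J.~Oxley, \emph{Matroid Theory}, 2nd~ed. Oxford University Press, 2011.

\bibitem{ShoVah21}
I.~Shomorony and A.~Vahid, ``Torn-paper coding,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~12, pp.~7904--7913, 2021.

\bibitem{SunZhaGe26}
Y.~Sun, Y.~Zhang, and G.~Ge, ``Single-fragment forensic coding via
multidimensional cyclically permutable codes,'' arXiv:2609.24575, 2026.

\bibitem{Var57}
R.~R. Varshamov, ``Estimate of the number of signals in error correcting
codes,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~117, pp.~739--741, 1957.

\bibitem{Wan24}
C.~Wang \emph{et al.}, ``Secure information embedding in forensic 3D
fingerprinting,'' arXiv:2403.04918, 2024.

\bibitem{WanSimRav26}
C.~Wang, J.~Sima, and N.~Raviv, ``Break-resilient codes,'' \emph{IEEE Trans.
Inf. Theory}, 2026.

\end{thebibliography}
\end{document}
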